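# A short proof of the wellposedness of second order BSDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the existence and uniqueness theorem of Soner, Touzi and Zhang for second order backward SDEs. The hypotheses and solution spaces are theirs, and the class of terminal conditions contains theirs. Beyond textbook probability, we use only the Pardoux–Peng theorem. The main step is to solve ordinary BSDEs between consecutive dyadic times and to apply Itô's formula to $\sqrt{u^2+\varepsilon^2}$. One passage to the limit then gives the path regularity of the value process, its decomposition, and the approximation needed for the minimum condition.

## 1. The theorem

Let $\Omega=\{x\in C([0,1],\mathbb R^d):x_0=0\}$, with the uniform norm, canonical process $B$, Wiener measure $P_0$, raw filtration $\mathbb F=(\mathcal F_t)$ and right limit $\mathbb F^+=(\mathcal F_{t+})$. As in [STZ12], $\langle B\rangle$ is a single progressive process that equals the quadratic variation of $B$ under every local martingale measure, and
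$$\hat a_t=\limsup_{\varepsilon\downarrow0}\varepsilon^{-1}(\langle B\rangle_t-\langle B\rangle_{t-\varepsilon}).$$

A *control* is an $\mathbb F$-progressive process $\alpha$ with values in the positive definite matrices such that $\int_0^1|\alpha_t|dt<\infty$, $P_0$-a.s. Let $P^\alpha$ be the law under $P_0$ of $X^\alpha=\int_0^\cdot\alpha^{1/2}dB$.

Fix $\kappa\in(1,2]$ and a generator $F_t(x,y,z,a)\in\mathbb R\cup\{\infty\}$. (In [STZ12], $F$ is a convex conjugate; this plays no role here.) Put
$$\hat F_t(y,z)=F_t(B,y,z,\hat a_t),\qquad \Phi=\Big(\int_0^1|\hat F_t(0,0)|^\kappa dt\Big)^{1/\kappa}.$$
Let $\mathcal P$ be the set of all $P=P^\alpha$ such that $E^P\Phi^2<\infty$ and $c^{-1}I_d\le\hat a\le cI_d$, $dt\otimes P$-a.e., for some $c$ depending on $P$. "Quasi-surely" (q.s.) means $P$-a.s. for every $P\in\mathcal P$.

Write $\mathcal P(t,P)$ and $\mathcal P(t+,P)$ for the sets of $Q\in\mathcal P$ that agree with $P$ on $\mathcal F_t$ and on $\mathcal F_{t+}$, respectively. With $E_t^Q=E^Q[\,\cdot\,|\mathcal F_t]$, define for $\mathcal F_1$-measurable $\eta$
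$$\eta^{*P}=\operatorname*{ess\,sup}^{P}_{t\in[0,1],\ Q\in\mathcal P(t+,P)}\big(E^Q_t|\eta|^\kappa\big)^{1/\kappa},\qquad \|\eta\|_*=\sup_{P\in\mathcal P}\|\eta^{*P}\|_{L^2(P)}.$$
Taking $t=1$ shows that $\|\eta\|_{L^2(P)}\le\|\eta\|_*$.

The assumptions are those of [STZ12]. The uniformity in (A1) is spelled out in [STZ13, §3.1].

* **(A1)** $\mathcal P\ne\emptyset$, $F$ is progressively measurable, and the domain $\{a:F_t(x,y,z,a)<\infty\}$ depends only on $t$. On this domain $F$ is uniformly continuous in $x$, uniformly in $(t,a)$.
* **(A2)** There is $L$ such that, for all $t,y,y',z,z'$,
$$|\hat F_t(y,z)-\hat F_t(y',z')|\le L\big(|y-y'|+|\hat a_t^{1/2}(z-z')|\big)\quad\text{q.s.}$$
* **(A3)** $\|\Phi\|_*<\infty$.

A *solution of the 2BSDE* with terminal condition $\xi$ is a pair $(Y,Z)$ of $\mathbb F^+$-progressive processes with three properties.

* **(S1)** Quasi-surely, $Y$ is càdlàg and $Y_1=\xi$. Moreover
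$$\|(Y,Z)\|^2:=\sup_{P\in\mathcal P}E^P\Big[\sup_t|Y_t|^2+\int_0^1|\hat a_t^{1/2}Z_t|^2dt\Big]<\infty.$$
* **(S2)** Under each $P\in\mathcal P$, the following process is nondecreasing:
$$K^P_t=Y_0-Y_t+\int_0^t\hat F_s(Y_s,Z_s)ds+\int_0^tZ_sdB_s.$$
* **(S3)** For all $t$ and $P\in\mathcal P$, the *minimum condition* holds:
$$K_t^P=\operatorname*{ess\,inf}^P_{Q\in\mathcal P(t+,P)}E_t^Q[K_1^Q].$$

Let $y^P$ denote the solution of the ordinary BSDE $dy=\hat F(y,z)dt+z\,dB$, $y_1=\xi$, under $P$.

**Theorem.** *Assume (A1)–(A3). Let $\|\xi\|_*<\infty$, and suppose that $\sup_{P\in\mathcal P}\|\xi^m-\xi\|_{L^2(P)}\to0$ for some bounded continuous functions $\xi^m$. Then the 2BSDE has a unique solution. It satisfies $\|(Y,Z)\|\le C(\|\xi\|_*+\|\Phi\|_*)$ and*
$$Y_t=\operatorname*{ess\,sup}^P_{Q\in\mathcal P(t+,P)}y_t^Q\qquad P\text{-a.s., for all }t\text{ and }P\in\mathcal P.\tag{1}$$

Here and below, $C$ depends only on $d,L,\kappa$. The hypothesis holds for every $\xi$ in the $\|\cdot\|_*$-closure $\mathcal L_H^{2,\kappa}$ of the bounded uniformly continuous functions. So the theorem contains the main result of [STZ12], Theorem 4.6.

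## 2. Earlier proofs, and what is new

The original proof is divided between [STZ12] and [STZ13]. Existence is obtained there in five stages.

1. Construct a pathwise value function and prove its dynamic programming principle, using regular conditional distributions.
2. Obtain right limits from a downcrossing inequality for nonlinear supermartingales [CP], and transfer dynamic programming to the regularised process.
3. Apply the nonlinear Doob–Meyer decomposition. This rests on penalisation and Peng's monotonic limit theorem [Pe], or on reflected BSDEs (see [BPT]).
4. Aggregate $Z$ by pathwise stochastic integration [Ka], and check (S3).
5. Prove stability estimates for 2BSDEs, and pass to the limit in $(Y,Z,K)$ to reach general $\xi$.

Possamaï, Tan and Zhou [PTZ] removed the continuity assumptions by measurable selection, working with completed filtrations. There are extensions to random horizons [LRTY], $L^1$ data [RTY] and jumps [PRS25, PRS26]. These works treat more general data, and I do not reprove them. They also first regularise the value process and then decompose it by a separate theory. The regularisation is delicate: [PRS26] finds and repairs a gap in the crossing argument used in [PTZ]. The PDE approach of [HJPS] needs uniform bounds on the volatility, which the theorem does not assume.

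**What is new** is the proof, in two respects.

* Lemma 1 replaces stages 2 and 3, *including the theorems they quote*, by one elementary argument. It starts from random variables indexed by the dyadic times, with no path regularity. Right limits exist because the argument produces a monotone function. No crossing inequality, optional sampling theorem, penalisation or reflected BSDE is used.
* Since Lemma 1 needs no path regularity, general $\xi$ can be handled one time $t$ at a time, before any 2BSDE is solved. Stage 5 becomes a few lines, and no stability theory for 2BSDEs is needed.

In the remaining stages, conditioning is done by Fubini's theorem at a fixed time, and $Z$ is aggregated by dyadic sums.

Several ingredients are borrowed. Dyadic approximation is the idea of the proofs of the linear Doob–Meyer theorem in [Ra, BSV]. Those proofs use weak limits or convex combinations, which do not pass through a nonlinear generator. Estimate (6) supplies strong convergence. It is a stochastic form of the truncation argument of Boccardo and Murat [BM], and it gives the kind of convergence found in [Pe, Kl]. The value function and the argument for Lemma 3 come from [STZ12, STZ13]. Freezing the past of a control is classical; see for example [Nu].

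## 3. Ordinary BSDEs

In this section and the next, the filtration is the augmented filtration of a Brownian motion $W$. The norm $\|\cdot\|_2$ is that of $L^2(P)$ for random variables and of $L^2(dt\otimes P)$ for processes.

A *driver* is a progressive function $f_t(y,z)$ that is a.e. $L$-Lipschitz in $(y,z)$ and satisfies $\int_0^1|f^0_t|dt\in L^2$, where $f^0=f(0,0)$. A *supersolution* is a triple $(Y,Z,K)$ of progressive processes with $Y$ càdlàg, $\|\sup|Y|\|_2+\|Z\|_2<\infty$, $K$ nondecreasing, $K_0=0$, and
$$dY=f(Y,Z)dt+Z\,dW-dK.$$
It is a *solution* if $K=0$. Directly from the equation,
$$\Big\|\int_0^1|f(Y,Z)|dt\Big\|_2+\|K_1\|_2\le C\Big(\|\sup|Y|\|_2+\|Z\|_2+\Big\|\int_0^1|f^0|dt\Big\|_2\Big).\tag{2}$$

The Pardoux–Peng theorem [PP] states that for $\eta\in L^2(\mathcal F_t)$ there is a unique solution on $[0,t]$ with $Y_t=\eta$. (Subtracting $\int_0^\cdot f^0ds$ from $Y$ reduces our condition on $f^0$ to the usual one, $\|f^0\|_2<\infty$.) We write $Y_s=\mathcal E_{s,t}\eta$. By uniqueness, $\mathcal E_{r,s}\mathcal E_{s,t}=\mathcal E_{r,t}$.

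We recall the usual linearisation [EPQ]. Let $(Y,Z,K)$ be a supersolution for $f$, and let $(y,z)$ be a solution for a driver $g$. Write $f(y,z)-f(Y,Z)=\lambda(Y-y)+\theta\cdot(Z-z)$ with $|\lambda|,|\theta|\le L$. Let $d\Gamma=\Gamma(\lambda\,ds+\theta\,dW)$ with $\Gamma_t=1$. The product rule gives
$$Y_t-y_t=E_t\Big[\Gamma_1(Y_1-y_1)+\int_t^1\Gamma_s\big(dK_s+(g-f)_s(y_s,z_s)ds\big)\Big].$$
Each conditional moment $E_t\Lambda^p$ of $\Lambda=\sup_{[t,1]}(\Gamma\vee\Gamma^{-1})$ is bounded by a constant. Four facts follow.

* **(B1)** If $f=g$ and $Y_1\ge y_1$, then $Y\ge y$.
* **(B2)** If $K=0$, then $\|Y_t-y_t\|_2\le C\big\||Y_1-y_1|+\int_t^1|f-g|(y,z)ds\big\|_2$.
* **(B3)** If $K=0$, then $|Y_t|\le C\big(E_t\big[|Y_1|^\kappa+\int_0^1|f^0|^\kappa ds\big]\big)^{1/\kappa}$.
* **(B4)** If $f=g$ and $Y_1=y_1$, then $u=E[Y_t-y_t]$ and $v=E[K_1-K_t]$ satisfy $u^2\le C\|K_1\|_2\,v$ and $v^2\le C\|K_1\|_2\,u$.

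For (B3), take $g=f-f^0$ and $(y,z)=0$, and use Hölder's inequality. For (B4), put $\Delta=K_1-K_t$. Then $E[\Delta/\Lambda]\le u\le E[\Lambda\Delta]$, so Cauchy–Schwarz gives $u^2\le vE[\Lambda^2\Delta]$ and $v^2\le uE[\Lambda\Delta]$.

## 4. Regularisation and decomposition in one step

Let $D_n=\{k2^{-n}:0\le k\le2^n\}$ and $D=\bigcup_nD_n$. For $t<1$, let $t^n$ be the first point of $D_n$ strictly after $t$.

**Lemma 1.** *Let $V_t\in L^2(\mathcal F_t)$ for $t\in D$, and let $S\in L^2$. Suppose that*
$$\mathcal E_{s,t}V_t\le V_s\quad\text{and}\quad|\mathcal E_{s,t}V_t|\le S\qquad\text{for all }s<t\text{ in }D.\tag{3}$$
*Then almost surely $Y_t=\lim_nV_{t^n}$ exists for all $t<1$. With $Y_1=V_1$, there is a supersolution $(Y,Z,K)$ such that $|Y|\le S$ and $\|Z\|_2\le CN$, where $N=\|S\|_2+\|\int_0^1|f^0|dt\|_2$. Moreover,*
$$\mathcal E_{t,t^n}V_{t^n}\to Y_t\quad\text{in }L^2,\text{ for every }t<1.\tag{4}$$

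*Proof.* **Approximation.** Put $Y^n_t=\mathcal E_{t,t^n}V_{t^n}$ for $t<1$, and $Y_1^n=V_1$. This process solves the BSDE between consecutive points of $D_n$. At $t\in D_n\setminus\{0\}$ we have $Y^n_{t-}=V_t\ge Y^n_t$. So $Y^n$ belongs to a supersolution $(Y^n,Z^n,K^n)$.

By (3) and (B1), $Y^n\le Y^{n+1}$. By (3), $Y^n\le V$ on $D$, and $|Y^n|\le S$ on $D\setminus\{1\}$. The last bound extends to $[0,1]$, since $Y^n$ is càdlàg and has no jump at $1$. Let $\bar Y=\lim_nY^n$.

**Convergence of $Z^n$.** Let $U$ be $Y^n$ or $Y^n-Y^m$, and write $dU=H\,dW+dR$ with $R$ of finite variation. Let $\varphi$ be convex and $C^2$ with $\varphi''$ bounded. The jump terms in Itô's formula are nonnegative. The stochastic integral is a martingale, because $|U|\le2S$. Hence
$$\tfrac12E\int_0^1\varphi''(U)|H|^2dt\le E[\varphi(U_1)-\varphi(U_0)]+E\int_0^1|\varphi'(U_{t-})|\,|dR_t|.\tag{5}$$

First take $U=Y^n$ and $\varphi(u)=u^2$. With (2), this gives $\|Z^n\|_2^2\le CN(N+\|Z^n\|_2)$, so $\|Z^n\|_2\le CN$. By (2) again, $E\int|dR|\le CN$ for both choices of $U$.

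Next take $U=Y^n-Y^m$ and $\varphi(u)=\sqrt{u^2+\varepsilon^2}$. Here $|\varphi'|\le1$, $\varphi''\ge1/(3\varepsilon)$ on $[-\varepsilon,\varepsilon]$, and $\varphi(U_1)=\varphi(0)\le\varphi(U_0)$. So (5) gives
$$E\int_0^1\mathbf 1_{\{|Y^n-Y^m|\le\varepsilon\}}|Z^n-Z^m|^2dt\le CN\varepsilon.\tag{6}$$
By Cauchy–Schwarz,
$$E\int_0^1|Z^n-Z^m|dt\le(CN\varepsilon)^{1/2}+CN\big((dt\otimes P)\{|Y^n-Y^m|>\varepsilon\}\big)^{1/2}.$$
The last term tends to $0$ as $n,m\to\infty$, because $Y^n\to\bar Y$. Thus $Z^n$ converges in $L^1(dt\otimes P)$ to some $Z$. Being bounded in $L^2$, it also converges weakly in $L^2$, and $\|Z\|_2\le CN$.

**The limit.** Define the continuous process
$$I_t=\int_0^tf(\bar Y,Z)ds+\int_0^tZ\,dW,$$
and define $I^n$ in the same way from $(Y^n,Z^n)$. For each $t$, the Lebesgue integrals converge in $L^1$ and the Itô integrals converge weakly in $L^2$. So $I^n_t\to I_t$ weakly in $L^1$.

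The process $Y^n-I^n$ is nonincreasing, and $Y^n_{t-}=V_t$ for $t\in D_n\setminus\{0\}$. Weak limits preserve inequalities, so
$$\bar Y_s-I_s\ge V_t-I_t\quad\text{a.s., whenever }0\le s<t\text{ and }t\in D.\tag{7}$$
Since $V\ge\bar Y$ on $D$, the function $V-I$ is almost surely nonincreasing on $D$. Therefore $Y$ exists and is càdlàg, and $K=Y_0-Y+I$ is nondecreasing.

Letting $t\downarrow s$ in (7) gives $\bar Y_s\ge Y_s$ a.s. Conversely, $Y^n\le V$ on $D$ gives $Y^n\le Y$ by right continuity. So $\bar Y_s=Y_s$ a.s. for each $s$. We may therefore replace $\bar Y$ by $Y$ in $I$. The bound $|Y|\le S$ follows, and so does (4), by dominated convergence. ∎

## 5. The value at a fixed time

### 5.1. Elementary facts about controls

**Admissibility.** Under $P_0$ we have $\langle X^\alpha\rangle=\int\alpha\,dt$, so $\hat a(X^\alpha)=\alpha$ a.e. Uniform continuity on a normed space implies linear growth. Thus, on the domain,
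$$|F_t(x,0,0,a)-F_t(0,0,0,a)|\le c_F(1+\|x\|).\tag{8}$$
Since $\|X^\alpha\|\in L^2$ for bounded $\alpha$, we have $P^\alpha\in\mathcal P$ if and only if
$$c^{-1}I_d\le\alpha\le cI_d\ \text{ a.e. for some }c,\qquad E^{P_0}\Big[\Big(\int_0^1|F_t(0,0,0,\alpha_t)|^\kappa dt\Big)^{2/\kappa}\Big]<\infty.\tag{9}$$
We call such controls *admissible*.

**The filtration.** Under $P=P^\alpha\in\mathcal P$, the process $W=\int\hat a^{-1/2}dB$ is a Brownian motion, and $W(X^\alpha)=B$, $P_0$-a.s. So the adapted maps $X^\alpha$ and $W$ are mutually inverse up to null sets. In particular, $B$ and $W$ generate the same $P$-augmented filtration, and $\hat a=\alpha(W)$. The restriction of $W$ to $[0,t]$ is determined by $P|_{\mathcal F_t}$. Hence two admissible controls induce the same law on $\mathcal F_t$ if and only if they agree a.e. on $[0,t]$.

**Pasting.** Let $\alpha,\beta^1,\dots,\beta^n$ be admissible, and let $A_1,\dots,A_n\in\mathcal F_t$ partition $\Omega$. Using $\mathcal F_t$-measurable versions of the indicators, put
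$$\gamma=\mathbf 1_{[0,t]}\,\alpha+\mathbf 1_{(t,1]}\sum_k\mathbf 1_{A_k}(X^\alpha)\,\beta^k.\tag{10}$$
This control satisfies (9), so $P^\gamma\in\mathcal P(t,P^\alpha)$. Suppose in addition that every $P^{\beta^k}$ lies in $\mathcal P(t,P^\alpha)$. Then $X^\gamma=X^{\beta^k}$ a.s. on $\{X^\alpha\in A_k\}=\{X^{\beta^k}\in A_k\}$, and so
$$P^\gamma=\sum_kP^{\beta^k}(\,\cdot\,\cap A_k).\tag{11}$$

**The Lipschitz bound holds along every path.** Let $\alpha$ be admissible. We claim that for $ds\otimes P_0$-a.e. $(s,w)$, the map
$$(y,z)\mapsto F_s\big(x,y,\alpha_s(w)^{-1/2}z,\alpha_s(w)\big)$$
is $L$-Lipschitz for every $x\in\Omega$.

Indeed, for a.e. $w$ the deterministic control $a=\alpha(w)$ satisfies (9). The Gaussian measure $P^a$ has full support, since its Cameron–Martin space contains all smooth paths in $\Omega$. At each Lebesgue point $s$ of $a$ we have $\hat a_s=a_s$, $P^a$-a.s. So each inequality in (A2), with $a_s$ in place of $\hat a_s$, holds for a dense set of $x$. By continuity it holds for all $x$.

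Consequently, Sections 3 and 4 apply under every $P\in\mathcal P$, with driver $\hat F(y,\hat a^{-1/2}z)$. We write $\mathcal E^P_{s,t}$ for the corresponding operators, which depend only on $P|_{\mathcal F_t}$. We always take $y_t^P=\mathcal E^P_{t,1}\xi$ to be $\mathcal F_t$-measurable.

### 5.2. The value

From now on, an upper limit or supremum that defines a function on $\Omega$ is taken componentwise and is replaced by $0$ where it is not finite.

**Lemma 2.** *For each $t$ there is an $\mathcal F_t$-measurable $V_t:\Omega\to\mathbb R$, with $V_1=\xi$, such that for every $P\in\mathcal P$:*

* **(V1)** $y_t^P\le V_t$, *$P$-a.s.;*
* **(V2)** $y_t^{Q_n}\to V_t$ *in $L^2(P)$ for some sequence $Q_n\in\mathcal P(t,P)$.*

*Proof.* Fix $t<1$, and suppose first that $\xi$ is bounded and continuous.

Let $w\otimes\omega$ be the path equal to $w$ on $[0,t]$ and to $w_t+\omega_\cdot-\omega_t$ afterwards. For a function or process $U$, put $U^w(\omega)=U(w\otimes\omega)$. Let $\mathcal A$ be the set of admissible controls that depend only on the increments of $B$ after $t$. The map $\otimes$ sends $P_0\times P_0$ to $P_0$. So, by (9) and Fubini's theorem, every admissible $\alpha$ has $\alpha^w\in\mathcal A$ for a.e. $w$. In particular $\mathcal A\neq\emptyset$.

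For $x\in\Omega$ and $\beta\in\mathcal A$, solve on $[t,1]$, under $P_0$ and in the filtration of these increments,
$$dy_s=F_s(x\otimes X^\beta,y_s,\beta_s^{-1/2}z_s,\beta_s)ds+z_sdB_s,\qquad y_1=\xi(x\otimes X^\beta).\tag{12}$$
This is well posed by §5.1. Its initial value $J(x,\beta)=y_t$ is a number, and it depends on $x$ only through $x|_{[0,t]}$. It is continuous in $x$ by (B2) and dominated convergence; the domination comes from (8) and the Lipschitz bound.

For every admissible $\alpha$,
$$y_t^{P^\alpha}(X^\alpha(w))=J(X^\alpha(w),\alpha^w)\quad\text{for }P_0\text{-a.e. }w.\tag{13}$$
To see this, compose the BSDE for $y^{P^\alpha}$ with $X^\alpha$. This gives a BSDE under $P_0$ with driver $F_s(X^\alpha,y,\alpha_s^{-1/2}z,\alpha_s)$ and terminal value $\xi(X^\alpha)$. Take an $\mathbb F$-progressive version of its solution and evaluate the equation at $w\otimes\omega$. For square integrable progressive $H$ and a.e. $w$,
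$$\Big(\int_t^\cdot H\,dB\Big)^w=\int_t^\cdot H^wdB\quad P_0\text{-a.s.}$$
This is clear for simple $H$, and follows in general from the Itô isometry and Fubini's theorem. Hence, for a.e. $w$, we have $(X^\alpha)^w=X^\alpha(w)\otimes X^{\alpha^w}$, and the frozen solution is a square integrable solution of (12) with $x=X^\alpha(w)$ and $\beta=\alpha^w$. Uniqueness gives (13).

Now let $v(x)=\sup_{\beta\in\mathcal A}J(x,\beta)$, allowing the value $+\infty$. By (13), $y_t^P\le v$, $P$-a.s., for each $P\in\mathcal P$.

The open sets $\{(x,r):J(x,\beta)>r\}$ cover $\{(x,r):v(x)>r\}$. Since $\Omega\times\mathbb R$ is a separable metric space, countably many of them suffice. Thus $v=\sup_kJ(\cdot,\beta^k)$ for some sequence $(\beta^k)$ in $\mathcal A$, and $v$ is $\mathcal F_t$-measurable.

Given $P=P^\alpha$ and $n$, let $A_k$ be the set where $k$ is the first index attaining $\max_{j\le n}J(\cdot,\beta^j)$. Define $\gamma$ by (10), and put $Q_n=P^\gamma$. If $X^\alpha(w)\in A_k$, then $\gamma^w=\beta^k$ on $(t,1]$. So (13) gives
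$$y_t^{Q_n}=\max_{k\le n}J(\cdot,\beta^k)\uparrow v\qquad P\text{-a.s.}$$
By (B3) and (A3), this sequence is bounded in $L^2(P)$. Hence $v$ is $P$-a.s. finite and the convergence holds in $L^2(P)$. Take $V_t=v$ where $v$ is finite, and $V_t=0$ elsewhere.

For general $\xi$, choose bounded continuous $\xi^m$ with $\sup_P\|\xi^m-\xi\|_{L^2(P)}\le2^{-m}$. Let $y^{Q,m}$ and $V^m_t$ correspond to $\xi^m$. For $Q\in\mathcal P(t,P)$, (B2) gives $\|y_t^{Q,m}-y_t^Q\|_{L^2(P)}\le C2^{-m}$, and (V1) gives
$$V_t^m-V_t^l\le(V_t^m-y_t^{Q,m})+(y_t^{Q,m}-y_t^{Q,l})\qquad P\text{-a.s.}$$
By (V2) and symmetry, $\|V_t^m-V_t^l\|_{L^2(P)}\le C(2^{-m}+2^{-l})$. So $V_t^m$ converges to $V_t:=\limsup_mV_t^m$ almost surely and in $L^2$, under every $P$. Properties (V1) and (V2) pass to the limit. ∎

## 6. Proof of the theorem

Suppose that $(Y,Z)$ satisfies (S1) and (S2). Then $(Y,\hat a^{1/2}Z,K^Q)$ is a supersolution under each $Q\in\mathcal P$. By (2) and (B1),
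$$\sup_{Q\in\mathcal P}\|K_1^Q\|_{L^2(Q)}<\infty,\qquad Y_t\ge y_t^Q\quad P\text{-a.s. for }Q\in\mathcal P(t+,P).\tag{14}$$

**Lemma 3.** *Given (S1) and (S2), condition (S3) is equivalent to*
$$\inf_{Q\in\mathcal P(t+,P)}E^P[Y_t-y_t^Q]=0\quad\text{for all }t\text{ and }P\in\mathcal P.\tag{15}$$

*Proof.* Fix $t$ and $P$. For $Q\in\mathcal P(t+,P)$, let $k^Q=E_t^Q[K_1^Q-K_t^Q]\ge0$. Since $K_t^Q=K_t^P$ a.s., (S3) says that $\operatorname{ess\,inf}_Qk^Q=0$.

The family $(k^Q)$ is closed under minima. Indeed, given $Q_1,Q_2$, put $A=\{k^{Q_1}\le k^{Q_2}\}\in\mathcal F_t$ and $Q=Q_1(\cdot\cap A)+Q_2(\cdot\cap A^c)$. This measure lies in $\mathcal P$ by (11), and it agrees with $P$ on $\mathcal F_{t+}$. Itô integrals are unchanged when the measure is conditioned on an event. So $K^Q=K^{Q_1}$ on $A$ and $K^Q=K^{Q_2}$ on $A^c$, which gives $k^Q=k^{Q_1}\wedge k^{Q_2}$.

The essential infimum is therefore the limit of a decreasing sequence from the family. So (S3) is equivalent to $\inf_QE^Q[K_1^Q-K_t^Q]=0$. By (B4) and (14), this is equivalent to (15). ∎

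**Uniqueness.** For any solution, (14) and (15) give (1). This determines the càdlàg process $Y$ under each $P$. Then $[Y,B]=\int\hat aZ\,dt$ determines $Z$, $dt\otimes P$-a.e.

**Existence, step 1: the process $Y$.** With $V$ from Lemma 2, put
$$Y_t=\limsup_nV_{t^n}\quad(t<1),\qquad Y_1=\xi.$$
This process is $\mathbb F^+$-progressive: its restriction to $[0,T)\times\Omega$ is $\mathcal B([0,T))\otimes\mathcal F_T$-measurable, and $Y_T$ is $\mathcal F_{T+}$-measurable.

Fix $P\in\mathcal P$ and $s<t$, and take $Q_n$ as in (V2). Then $Q_n\in\mathcal P(t,P)\subset\mathcal P(s+,P)$. By (B2),
$$\mathcal E^P_{s,t}V_t=\lim_n\mathcal E^P_{s,t}\,y_t^{Q_n}=\lim_ny_s^{Q_n}\quad\text{in }L^2(P).\tag{16}$$
By (V1), $y_s^{Q_n}\le V_s$. By (B3), $|y_s^{Q_n}|\le S:=C(\xi^{*P}+\Phi^{*P})$. So (3) holds. Lemma 1 shows that $Y$ is $P$-a.s. càdlàg and that
$$dY=\hat F(Y,Z^P)dt+Z^PdB-dK^P$$
for some $Z^P$ and some nondecreasing $K^P$, with
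$$\|\sup|Y|\|_2+\|\hat a^{1/2}Z^P\|_2\le C(\|\xi\|_*+\|\Phi\|_*).\tag{17}$$

**Step 2: one $Z$ for all $P$.** For a process $U$, let
$$\Sigma^n_t(U)=\sum_{s\in D_n,\ 0<s\le t}(U_s-U_{s-2^{-n}})(B_s-B_{s-2^{-n}}).$$
Under $P$, write $Y=M+R$ with $M=\int Z^PdB$ and $R$ of finite variation. Since $B$ is continuous, $\Sigma^n(R)\to0$ uniformly, a.s.

Let $\underline s$ be the last point of $D_n$ not after $s$. For $t\in D_n$, integration by parts gives
$$\Sigma_t^n(M)-\langle M,B\rangle_t=\int_0^t(M_s-M_{\underline s})dB_s+\int_0^t(B_s-B_{\underline s})dM_s.$$
We have $E\int_0^1|M_s-M_{\underline s}|^2ds\le2^{-n}EM_1^2$. Since $\hat a$ is bounded under $P$, summing over the $2^n$ intervals gives $E\sup_s|B_s-B_{\underline s}|^4=O(2^{-n})$. By the Burkholder–Davis–Gundy and Cauchy–Schwarz inequalities, the supremum over $t$ of the right side has $L^1(P)$ norm $O(2^{-n/4})$. This is summable. Hence, $P$-a.s.,
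$$\Sigma^n(Y)\to\langle M,B\rangle=\int_0^\cdot\hat aZ^Pds\quad\text{uniformly.}$$

Now define, without reference to $P$,
$$G_t=\limsup_n\Sigma^n_t(Y),\qquad Z_t=\hat a_t^{-1}\limsup_kk\big(G_t-G_{(t-1/k)^+}\big),$$
with $Z_t=0$ where $\hat a_t$ is not an invertible real matrix. Then $Z$ is $\mathbb F^+$-progressive. By Lebesgue's differentiation theorem, $Z=Z^P$, $dt\otimes P$-a.e., for every $P\in\mathcal P$. So $(Y,Z)$ satisfies (S2), and (17) gives (S1) and the stated bound.

**Step 3: the minimum condition.** Let $t<1$. By (4), $Y_t$ is the $L^2(P)$-limit of $\mathcal E^P_{t,t^n}V_{t^n}$. By (16), each of these variables lies in the $L^2(P)$-closure of $\{y_t^Q:Q\in\mathcal P(t+,P)\}$. So $Y_t$ lies in that closure too, which proves (15). For $t=1$, (15) is trivial. Lemma 3 now gives (S3). ∎

## References

[BM] L. Boccardo, F. Murat, Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations, *Nonlinear Anal.* 19 (1992), 581–597.

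[BPT] B. Bouchard, D. Possamaï, X. Tan, A general Doob–Meyer–Mertens decomposition for $g$-supermartingale systems, *Electron. J. Probab.* 21 (2016); arXiv:1505.00597.

[BSV] M. Beiglböck, W. Schachermayer, B. Veliyev, A short proof of the Doob–Meyer theorem, *Stochastic Process. Appl.* 122 (2012); arXiv:1012.5292.

[CP] Z. Chen, S. Peng, A general downcrossing inequality for $g$-martingales, *Statist. Probab. Lett.* 46 (2000), 169–175.

[EPQ] N. El Karoui, S. Peng, M.-C. Quenez, Backward stochastic differential equations in finance, *Math. Finance* 7 (1997), 1–71.

[HJPS] M. Hu, S. Ji, S. Peng, Y. Song, Backward stochastic differential equations driven by $G$-Brownian motion, *Stochastic Process. Appl.* 124 (2014), 759–784.

[Ka] R. Karandikar, On pathwise stochastic integration, *Stochastic Process. Appl.* 57 (1995), 11–18.

[Kl] T. Klimsiak, BSDEs with monotone generator and two irregular reflecting barriers, arXiv:1810.03397.

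[LRTY] Y. Lin, Z. Ren, N. Touzi, J. Yang, Second order backward SDE with random terminal time, *Electron. J. Probab.* 25 (2020); arXiv:1802.02260.

[Nu] M. Nutz, A quasi-sure approach to the control of non-Markovian stochastic differential equations, *Electron. J. Probab.* 17 (2012).

[Pe] S. Peng, Monotonic limit theorem of BSDE and nonlinear decomposition theorem of Doob–Meyer's type, *Probab. Theory Related Fields* 113 (1999), 473–499.

[PP] E. Pardoux, S. Peng, Adapted solution of a backward stochastic differential equation, *Systems Control Lett.* 14 (1990), 55–61.

[PRS25] D. Possamaï, M. Rodrigues, A. Saplaouras, Mind the jumps: well-posedness of semi-martingale 2BSDEs, arXiv:2507.01767.

[PRS26] D. Possamaï, M. Rodrigues, A. Saplaouras, Aggregation of value processes for semi-martingale BSDEs with jumps, arXiv:2609.25126.

[PTZ] D. Possamaï, X. Tan, C. Zhou, Stochastic control for a class of nonlinear kernels and applications, *Ann. Probab.* 46 (2018); arXiv:1510.08439.

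[Ra] K. M. Rao, On decomposition theorems of Meyer, *Math. Scand.* 24 (1969), 66–78.

[RTY] Z. Ren, N. Touzi, J. Yang, Nonlinear predictable representation and $L^1$-solutions of backward SDEs and second-order backward SDEs, arXiv:1808.05816.

[STZ12] H. M. Soner, N. Touzi, J. Zhang, Wellposedness of second order backward SDEs, *Probab. Theory Related Fields* 153 (2012), 149–190; arXiv:1003.6053.

[STZ13] H. M. Soner, N. Touzi, J. Zhang, Dual formulation of second order target problems, *Ann. Appl. Probab.* 23 (2013), 308–347; arXiv:1003.6050.
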